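\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\e}{{\rm e}}
\newcommand{\dd}{\,{\rm d}}
\newcommand{\xn}{|\!|\!|}

\begin{document}

\title[A Gaussian majorant for the Keller-Segel system]{A Gaussian majorant for large solutions\\ of the parabolic-parabolic\\ Keller-Segel system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Biler, Guerra and Karch proved that every finite signed measure on the plane generates a global solution of the parabolic-parabolic Keller-Segel system, provided that the chemoattractant relaxes slowly enough. We give a short, self-contained proof of their theorem. It uses one contraction, among functions dominated pointwise by the heat flow of the total variation of the datum, run at double speed. All the $L^p$ decay estimates are read off from this majorant, and the condition on the relaxation time is explicit.

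\medskip
\noindent{\bf Key words and phrases:} chemotaxis, Keller-Segel system, measures as initial data, Gaussian bounds.

\noindent{\bf 2020 Mathematics Subject Classification:} 35Q92, 35K40.
\end{abstract}

\maketitle

\section{Introduction}

This note deals with the Cauchy problem for the Keller-Segel system
\begin{align}
u_t&=\Delta u-\nabla\cdot(u\nabla v), && x\in\R^2,\ t>0,\label{pop}\\
\tau v_t&=\Delta v-\gamma v+u, && x\in\R^2,\ t>0,\label{ch}\\
u(\cdot,0)&=u_0,\qquad v(\cdot,0)=0.\label{ini}
\end{align}
It describes cells of density $u$ which drift towards higher concentrations $v$ of a chemical that they produce. The number $\tau>0$ is the relaxation time of the chemical, and $\gamma\ge0$ is its degradation rate. The datum $u_0$ is any element of the space $\mathcal M(\R^2)$ of finite signed Radon measures. We write $|u_0|$ for its total variation measure and put $M=|u_0|(\R^2)$.

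For $\tau=0$ and nonnegative data, the mass $8\pi$ separates global existence from blowup, see \cite{BDP}. For $\tau>0$, global solutions with mass up to $8\pi$ are obtained in \cite{CC,Miz,H}, but there are also self-similar solutions of larger mass when $\tau$ is large \cite{BCD}. Biler, Guerra and Karch \cite[Theorem 1]{BGK} showed that in fact every $u_0\in\mathcal M(\R^2)$ gives a global solution for all large $\tau$. We prove their result in the following quantitative form.

\begin{thm}\label{main}
Let $u_0\in\mathcal M(\R^2)$, $\gamma\ge0$, and let $\tau>1$ satisfy
\begin{equation}\label{cond}
M\varepsilon(\tau)<\frac{\e}{8},\qquad\text{where}\quad
\varepsilon(\tau)=\frac{\sqrt\tau\,\log\tau}{\tau-1}.
\end{equation}
Then problem \eqref{pop}--\eqref{ini} has a global mild solution $u\in\mathcal C_{\rm w}([0,\infty);\mathcal M(\R^2))$. The functions $u$ and $v$ are smooth and solve \eqref{pop}--\eqref{ch} classically for $t>0$. Moreover, $|u(t)|\le4\,\e^{2t\Delta}|u_0|$ pointwise, and
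\begin{equation}\label{decay}
\sup_{t>0}t^{1-1/p}\|u(t)\|_p\le4M\qquad\text{for every }p\in[1,\infty].
\end{equation}
\end{thm}

Since $\varepsilon(\tau)\to0$ as $\tau\to\infty$, condition \eqref{cond} holds for all $\tau\ge\tau(u_0)$, with a threshold depending only on $M$. Thus Theorem \ref{main} contains the full statement of \cite[Theorem 1]{BGK}.

The proof in \cite{BGK} starts from a contraction in a time-weighted $L^p$ space with $\frac43<p<2$. Further bilinear estimates, with their own constraints on exponents, reach $L^1$ and the exponents above $2$. A second contraction and a splitting of the Duhamel integral then give weak continuity. Corrias, Escobedo and Matos \cite{CEM}, who treat integrable $u_0$ and nonzero $v(0)$, also pass through a chain of Lebesgue exponents. Here we estimate the solution pointwise, by a majorant which the Duhamel integral reproduces exactly. The bilinear estimate then reduces to two elementary integrals in time. Since the majorant is both integrable and bounded, there are no exponents to choose and no integrability to improve afterwards.

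The argument closest to ours is that of Biler and Brandolese \cite{BB} for small data. They use the majorant $(t+|x|^2)^{-1}$ together with the bound $\|\nabla v(t)\|_\infty\le Ct^{-1/2}$, which is also central in \cite{CEM}, and we keep this scheme. Their majorant is not integrable, does not cover all finite measures, and is handled by decompositions of the integrals and by Lorentz spaces. Our contribution is to replace it by $\e^{2t\Delta}|u_0|$. Majorization by a solution of the heat equation goes back at least to Fujita \cite{Fu}, and bounding the gradient of a Gaussian by a wider Gaussian is a standard device of the parametrix method \cite[Ch.~1]{Fr}.

\begin{rem}
Condition \eqref{cond} admits $M$ of order $\sqrt\tau/\log\tau$, whereas the estimates in \cite{BGK} admit the order $\tau^{1/2-\delta}$ for each $\delta>0$. We do not claim that \eqref{cond} is optimal. Biler, Boritchev and Brandolese \cite{BBB} reach the order $\tau/(\log\tau)^3$ for solutions in spaces of pseudomeasures, with bounds on the Fourier transform of $u$ in place of \eqref{decay}.
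\end{rem}

\section{Preliminaries}

We write $\|\cdot\|_p$ for the norm of $L^p(\R^2)$. Weak continuity in $\mathcal M(\R^2)$ is tested on continuous compactly supported functions. The operator $\e^{t\Delta}$ is the convolution with $G_t(x)=(4\pi t)^{-1}\e^{-|x|^2/(4t)}$, and $S(t)=\e^{-\gamma t/\tau}\e^{(t/\tau)\Delta}$ is the semigroup of equation \eqref{ch}. As in \cite{BGK}, a {\it mild solution} of \eqref{pop}--\eqref{ini} is a solution of
\begin{equation}\label{D}
u(t)=\e^{t\Delta}u_0+B(u,u)(t),
\end{equation}
where
\begin{align*}
B(u,z)(t)&=-\int_0^t\nabla\e^{(t-s)\Delta}\cdot\big(u(s)\,Lz(s)\big)\dd s,\\
Lz(t)&=\frac1\tau\int_0^t\nabla S(t-s)z(s)\dd s.
\end{align*}
The corresponding concentration is $v(t)=\tau^{-1}\int_0^tS(t-s)u(s)\dd s$.

We may assume that $u_0\ne0$. Our majorant is the positive function
\[
H(t)=G_{2t}*|u_0|,
\]
for which
\begin{equation}\label{H}
\|H(t)\|_1=M,\qquad \|H(t)\|_\infty\le\frac{M}{8\pi t}.
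\end{equation}
We have $G_t=2\e^{-|x|^2/(8t)}G_{2t}$, $|\nabla G_t|=\frac{|x|}{2t}G_t$ and $\max_{r\ge0}r\e^{-r^2/8}=2/\sqrt\e$. Hence
\begin{equation}\label{G}
G_t\le2G_{2t},\qquad|\nabla G_t|\le\frac2{\sqrt{\e t}}\,G_{2t}.
\end{equation}
Since $G_{2a}*H(s)=H(s+a)$, it follows that for $a,s>0$ and for scalar or vector-valued $f$,
\begin{equation}\label{key}
|f|\le H(s)\quad\Longrightarrow\quad|\nabla G_a|*|f|\le\frac2{\sqrt{\e a}}\,H(s+a).
\end{equation}

We solve \eqref{D} in the Banach space $\mathcal E$ of Borel functions on $\R^2\times(0,\infty)$ with finite norm
\[
\xn u\xn=\sup_{x\in\R^2,\ t>0}\frac{|u(x,t)|}{H(x,t)}.
\]
By \eqref{G}, $\xn\e^{t\Delta}u_0\xn\le2$.

\section{Proof of the main result}

Two lemmata produce the solution. The first is the usual contraction argument for quadratic equations. The second is where the size of $\tau$ enters.

\begin{lem}\label{fix}
Suppose that $\xn B(u,z)\xn\le\eta\,\xn u\xn\,\xn z\xn$ on $\mathcal E\times\mathcal E$, with $\eta<\frac18$. Then \eqref{D} has exactly one solution with $\xn u\xn\le4$.
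\end{lem}

\begin{proof}
The map $u\mapsto\e^{t\Delta}u_0+B(u,u)$ preserves the closed ball of radius $4$, because $2+16\eta\le4$. Since $B(u,u)-B(z,z)=B(u-z,u)+B(z,u-z)$, its Lipschitz constant on this ball is at most $8\eta<1$.
\end{proof}

\begin{lem}\label{form}
For $\tau>1$ and $u,z\in\mathcal E$,
\[
|Lz(x,t)|\le\frac{M\varepsilon(\tau)}{2\pi\sqrt{\e t}}\,\xn z\xn,
\qquad
\xn B(u,z)\xn\le\frac{M\varepsilon(\tau)}{\e}\,\xn u\xn\,\xn z\xn.
\]
\end{lem}

\begin{proof}
Let $\xn u\xn=\xn z\xn=1$. We drop the factor $\e^{-\gamma(t-s)/\tau}\le1$, use \eqref{key} with $a=(t-s)/\tau$, and bound $H(s+a)$ by \eqref{H}. The substitution $s=t(1-r^2)$ and the inequality $r^2\le r$ then give
\begin{align*}
|Lz(t)|&\le\frac{M}{4\pi\sqrt{\e\tau}}\int_0^t\frac{\dd s}{\sqrt{t-s}\,\big(s+(t-s)/\tau\big)}\\
&\le\frac{M}{2\pi\sqrt{\e\tau t}}\int_0^1\frac{\dd r}{1-(1-1/\tau)r}
=\frac{M\varepsilon(\tau)}{2\pi\sqrt{\e t}}.
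\end{align*}
Therefore $|u(s)Lz(s)|\le\frac{M\varepsilon(\tau)}{2\pi\sqrt{\e s}}H(s)$. We use \eqref{key} again, now with $a=t-s$. This time $H(s+a)=H(t)$ does not depend on $s$, so
\[
|B(u,z)(t)|\le\frac{M\varepsilon(\tau)}{\pi\e}\,H(t)\int_0^t\frac{\dd s}{\sqrt{(t-s)s}}
=\frac{M\varepsilon(\tau)}{\e}\,H(t).
\]
In particular, all the integrals converge absolutely at every point and define Borel functions. The integral defining $B(u,z)(t)$ also converges absolutely in every $L^p$ norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
{\it Existence and decay.} By \eqref{cond} and the two lemmata, equation \eqref{D} has a solution with $|u|\le4H$. Estimate \eqref{decay} follows from \eqref{H}, because $\|H\|_p\le\|H\|_1^{1/p}\|H\|_\infty^{1-1/p}$.

Since $s+(t-s)/\tau\ge t/\tau$, inequalities \eqref{H} and \eqref{G} give $|v|\le M/\pi$. Also $\|v(t)\|_1\le4Mt/\tau\to0$ as $t\to0$. The integrand of $Lu$ was bounded above uniformly in $x$ by an integrable function of $s$, so we may differentiate under the integral sign, and $\nabla v=Lu$.

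\smallskip
{\it Weak continuity.} For $\varphi\in C_c^\infty(\R^2)$, equation \eqref{D} and Fubini's theorem give
\[
\int u(t)\varphi\dd x=\int\e^{t\Delta}\varphi\dd u_0
+\int_0^t\!\!\int(u\,Lu)(s)\cdot\e^{(t-s)\Delta}\nabla\varphi\dd x\dd s.
\]
The inner integral is continuous in $t\ge s$. By Lemma \ref{form} it is bounded by $Cs^{-1/2}\|\nabla\varphi\|_\infty$. Hence, by dominated convergence, the right-hand side is continuous on $[0,\infty)$, with value $\int\varphi\dd u_0$ at $t=0$. As $\|u(t)\|_1\le4M$, uniform approximation extends this to every continuous compactly supported $\varphi$.

\smallskip
{\it Smoothness.} This is the ordinary parabolic smoothing of bounded solutions, for which \cite{BGK} refers to the literature. For completeness we include a proof by difference quotients; compare the gradient estimates in \cite[Section~2]{CEM}. Put $w=\nabla v$ and $U=(u,w)$. By the semigroup property, for $0<b<t$,
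\begin{equation}\label{restart}
\begin{split}
u(t)&=\e^{(t-b)\Delta}u(b)-\int_b^t\nabla\e^{(t-s)\Delta}\cdot(uw)(s)\dd s,\\
w(t)&=S(t-b)w(b)+\frac1\tau\int_b^t\nabla S(t-s)u(s)\dd s.
\end{split}
\end{equation}
We know that $U$ is bounded for $t\ge b$, so \eqref{restart} shows that it is continuous in $x$. We claim that for every integer $k\ge0$,
\begin{equation}\label{reg}
\sup_{t\ge\delta}\|U(t)\|_{W^{k,\infty}}<\infty\qquad\text{for all }\delta>0.
\end{equation}
The case $k=0$ is known. Assume \eqref{reg} for some $k$, fix $\delta>0$, and for $h\in\R^2$ put $\omega(t)=\|U(\cdot+h,t)-U(\cdot,t)\|_{W^{k,\infty}}$. By the Leibniz rule, the same increment of $uw$ has norm at most $C\omega(t)$ for $t\ge\delta$. By \eqref{G}, $\|\nabla G_t\|_1\le2t^{-1/2}$, and so $\|G_t(\cdot+h)-G_t\|_1\le2|h|t^{-1/2}$. Thus \eqref{restart} yields
\[
\omega(t)\le\frac{K|h|}{\sqrt{t-b}}+K\int_b^t\frac{\omega(s)}{\sqrt{t-s}}\dd s,\qquad\delta\le b<t,
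\]
with $K$ independent of $b$, $t$ and $h$. Choose $\theta\in(0,\delta]$ with $K\pi\sqrt\theta\le\frac12$. The number $N=\sup_{b<t\le b+\theta}\sqrt{t-b}\,\omega(t)$ is finite by the induction hypothesis, and the last inequality gives $N\le K|h|+N/2$. Therefore $\omega(b+\theta)\le2K\theta^{-1/2}|h|$ for all $h$ and all $b\ge\delta$. This bounds $U(t)$ in $W^{k+1,\infty}$ for $t\ge2\delta$, and proves the claim.

So $u$, $v$ and each of their spatial derivatives are bounded for $t\ge b>0$. For functions $f$ with this regularity, $\e^{t\Delta}f=f+\int_0^t\Delta\e^{\sigma\Delta}f\dd\sigma$. We insert this identity, and its analogue for $S$, in the Duhamel formulas for $u$ and $v$ started at time $b$. Fubini's theorem gives
\begin{align*}
u(t)-u(b)&=\int_b^t\big(\Delta u-\nabla\cdot(u\nabla v)\big)\dd s,\\
\tau\big(v(t)-v(b)\big)&=\int_b^t(\Delta v-\gamma v+u)\dd s.
\end{align*}
Hence $u$ and $v$ are locally Lipschitz in $t>0$ with values in every $W^{k,\infty}$. The integrands are then continuous in these spaces, so \eqref{pop}--\eqref{ch} hold classically. Differentiating the equations repeatedly in $t$ shows that $u,v\in C^\infty(\R^2\times(0,\infty))$.
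\end{proof}

\begin{rem}
By Lemma \ref{fix}, the solution is unique among those with $|u|\le4H$. It is the limit of the Picard iterates for \eqref{D} starting from $0$, and by \eqref{H} these converge in every $L^p$ at each positive time. The solution in \cite{BGK} is the limit of the same iterates, so the two coincide whenever both constructions apply.
\end{rem}

\end{document}
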